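\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
\Large \textbf{Extension of Lorenz Unpredictability by Arbitrary Polynomial Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
We prove that the chaos of a Lorenz attractor passes through every nonconstant polynomial coupling, with no condition of injectivity, smallness or synchronization. The reason is that every nonconstant polynomial of a Lorenz trajectory determines that trajectory up to the mirror symmetry. The same holds in unidirectional networks: if the drive is the only source of motion, a nonconstant polynomial signal measured anywhere in the network determines the drive. For an explicit class of linearly coupled networks of any size, every nonconstant polynomial of the state inherits the sensitivity, the periodic motions and all the topological entropy of the drive. The results hold for $\sigma=10$, $b=8/3$ and every $r>0$.

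\vspace{0.2cm}
\noindent\textbf{Keywords:} Lorenz system; Chaos extension; Sensitivity; Period-doubling cascade; Topological entropy; Observability

\section{Introduction}

The equations that Lorenz \cite{Lorenz} extracted from a model of thermal convection are
\begin{equation}\label{drive}
\begin{aligned}
x_1'&=\sigma(x_2-x_1),\\
x_2'&=rx_1-x_2-x_1x_3,\\
x_3'&=x_1x_2-bx_3,
\end{aligned}
\end{equation}
with positive parameters $\sigma$, $r$, $b$. They are invariant under the mirror symmetry $S(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$. For $\sigma=10$ and $b=8/3$, different values of $r$ produce stable equilibria, limit cycles and period-doubling cascades \cite{Franceschini,Sparrow}. At $r=28$ there is a transitive attractor with dense periodic orbits and positive topological entropy \cite{AP,Tucker}.

Akhmet and Fen \cite{AF} asked whether this chaos spreads to a second Lorenz system that is perturbed by a term $g(x(t))$. They proved that the response is sensitive, and that it has a periodic solution for each periodic solution of the drive. Their argument applies to general differential equations, and it rests on the inequality
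\begin{equation}\label{lower}
\|g(p)-g(q)\|\ge L\|p-q\|,\qquad L>0.
\end{equation}
Fen treated responses that are already chaotic \cite{Fen17} or have two stable equilibria \cite{Fen20}. Tokmak Fen, Fen and Akhmet \cite{TFA} obtained unpredictable solutions of the response under generalized synchronization. All these works assume (\ref{lower}) or its analogue on the attractor, so that the response receives the complete state of the drive at each instant. This excludes every scalar coupling, since no continuous real function is injective on a periodic orbit. Their conclusions also concern the whole state of the response, and not a quantity measured from it.

Scalar measurements are the subject of the embedding theorems of Takens \cite{Takens} and, for forced systems, Stark \cite{Stark}. These hold for generic functions and do not decide whether a prescribed function reveals the dynamics. For the Lorenz system, particular functions such as a coordinate have been analysed by direct computation \cite{CG}.

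The main contribution of this paper is that, for Lorenz systems and polynomial functions, neither injectivity nor genericity is needed. We prove that \emph{every} nonconstant polynomial of a bounded nonstationary solution of (\ref{drive}) determines the solution up to $S$. We then prove that a polynomial signal taken at any depth of a polynomially coupled network is either constant or determines the drive, provided that the drive is the only source of motion. Thus a response keeps the complete trajectory of the drive, modulo $S$, and the ingredients of chaos follow from this fact. For a pair of Lorenz systems satisfying condition (A1) below, our sensitivity theorem contains those of \cite{AF,Fen17,Fen20}.

The proofs are algebraic and build on three earlier ideas. The invariant algebraic surfaces of the unperturbed system (\ref{drive}) were classified by Llibre and Zhang \cite{LZ} and Swinnerton-Dyer \cite{SD}, and we adapt the method of weights to perturbed systems. Tabor and Weiss \cite{TW} found the obstruction to expansions without logarithms at complex singularities of (\ref{drive}), and we compute it in the presence of a perturbation. The use of valuations to exclude algebraic relations between solutions follows Nishioka's work on the first Painlev\'e equation \cite{Nishioka}. In the language of model theory, our lemmas show that the Lorenz system with its $x_3$-axis removed is strongly minimal and geometrically trivial. These properties are known for generic polynomial vector fields \cite{Jaoui} and have been studied for Lotka--Volterra systems \cite{DN}. To our knowledge they are new for (\ref{drive}).

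Section \ref{sec2} sets up the networks and Section \ref{sec3} states the main theorems. Sections \ref{sec4} and \ref{sec5} give their consequences for chaos, and Section \ref{sec6} discusses the weather interpretation. All proofs are in the Appendix.

\section{Coupled Lorenz Systems}\label{sec2}

Put $y^0=x$, $(\sigma_0,r_0,b_0)=(\sigma,r,b)$ and $g^0=0$. We attach to the drive (\ref{drive}) the responses $y^1,\dots,y^N\in\R^3$, governed by
\begin{equation}\label{net}
\begin{aligned}
(y^k_1)'&=\sigma_k(y^k_2-y^k_1)+g^k_1(y^0,\dots,y^{k-1}),\\
(y^k_2)'&=r_ky^k_1-y^k_2-y^k_1y^k_3+g^k_2(y^0,\dots,y^{k-1}),\\
(y^k_3)'&=y^k_1y^k_2-b_ky^k_3+g^k_3(y^0,\dots,y^{k-1}).
\end{aligned}
\end{equation}
All parameters are positive and the couplings $g^k$ are continuous. Every network without directed cycles can be written in this way. A solution is denoted by $X=(x,y^1,\dots,y^N)$. The function $g^k$, evaluated along $X$, is the \emph{input} of the $k$th system. For a continuous map $h:\R^{3N+3}\to\R^m$, the function $h(X(t))$ is the \emph{signal} of $X$.

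The following condition on the parameters of a system will be used.
\begin{enumerate}
\item[\bf (A1)] $b_k\notin\{1,\ 2\sigma_k,\ 6\sigma_k-2,\ 1-3\sigma_k\}$.
\end{enumerate}
It does not involve $r_k$, and it holds for $\sigma_k=10$, $b_k=8/3$. \emph{The drive is assumed to satisfy (A1) throughout.}

A response with a constant input is an autonomous system, and it may oscillate for reasons unrelated to the drive. We call a solution $X$ \emph{driven} if every response whose input is constant is stationary. In particular, $X$ is driven if all responses have nonconstant inputs. A nonstationary response is a \emph{replica} along $X$ if $(\sigma_k,b_k)=(\sigma,b)$ and its input is identically $(0,0,b(r_k-r))$. After a shift of its third coordinate, a replica solves (\ref{drive}) itself. A driven solution has no replicas.

Fix a compact invariant set $\Lambda$ of the drive. For couplings of any strength there is a product of balls $\mathscr K\subset\R^{3N}$ such that $\Lambda\times\mathscr K$ is positively invariant and absorbs all solutions with $x(0)\in\Lambda$ (Subsection \ref{ss1}). Let $\mathscr A$ be the compact set of solutions that are bounded on $\R$ and have $x(0)\in\Lambda$. We identify each of them with its initial point.

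For $p,q\in\Lambda$, write $p\sim q$ if $q\in\{p,Sp\}$ or if both points are equilibria. Each class has at most three points. We call $h$ \emph{faithful} if any two solutions $X,\tilde X\in\mathscr A$ with the same signal satisfy $x(0)\sim\tilde x(0)$.

\section{Recovery of the Drive}\label{sec3}

We begin with a single system.

\begin{theorem}\label{single}
Let $x$ be a solution of (\ref{drive}) that is neither stationary nor contained in the $x_3$-axis, and let $P$ be any nonconstant real polynomial. Then $u(t)=P(x(t))$ is nonconstant, and $x_1^2$, $x_1x_2$, $x_3$ are rational functions of $u$ and finitely many of its derivatives. If a solution $\tilde x$ satisfies $P(\tilde x(t))=u(t)$ on some interval, then $\tilde x=x$ or $\tilde x=Sx$.
\end{theorem}

The theorem covers every nonstationary solution that is bounded on $\R$, including every periodic orbit. The choice $P=x_3$ shows that the ambiguity $S$ cannot be removed. Polynomials cannot be replaced by smooth functions, which may vanish on whole orbits. Some condition on the parameters is also necessary: for $b=2\sigma$ the function $v=x_1^2-2\sigma x_3$ satisfies $v'=-2\sigma v$, and so vanishes on all solutions bounded on $\R$.

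The main result is the following.

\begin{theorem}\label{main}
Suppose that all systems satisfy (A1) and all couplings are polynomial. Let $X$ be a driven solution bounded on $\R$, and let $h$ be a real polynomial such that $u(t)=h(X(t))$ is nonconstant.
\begin{enumerate}
\item[\bf (i)] The functions $x_1^2$, $x_1x_2$, $x_3$ are rational functions of $u$ and finitely many of its derivatives.
\item[\bf (ii)] Let $\tilde X$ be any solution without replicas, for instance a driven one. If $h(\tilde X(t))=u(t)$ on some interval, then $\tilde x=x$ or $\tilde x=Sx$.
\end{enumerate}
\end{theorem}

The polynomial $h$ may depend on the last response alone, and no stability of the responses is assumed. If the responses have $r_k<1$ and the couplings are weak, which includes the regime in which boundedness is proved in \cite{AF}, then every solution in $\mathscr A$ is driven (Subsection \ref{ss1}).

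We now give two classes of networks, with couplings of arbitrary strength, in which nothing has to be checked along the solutions.

\begin{enumerate}
\item[\bf (A2)] $N=1$, and there is a nonconstant polynomial $P$ such that $g^1(p)=g^1(q)$ implies $P(p)=P(q)$ for $p,q\in\Lambda$.
\item[\bf (A3)] All systems satisfy (A1), and no response has the same three parameters as the drive. For $k\ge1$ we have $g^k=(0,\ell_k,0)$, where $\ell_k$ is a nonzero linear form in the coordinates of $y^0,\dots,y^{k-1}$. With $\ell_0=0$,
\begin{equation}\label{nosync}
\ell_k\ne\pm\big(\ell_j+(r_j-r_k)y_1^j\big)\quad\text{whenever $j<k$ and $(\sigma_j,b_j)=(\sigma_k,b_k)$.}
\end{equation}
\end{enumerate}

Condition (A2) holds for every nonconstant polynomial coupling. It also holds, with $P=x_1$, for every continuous coupling that satisfies (\ref{lower}). Condition (\ref{nosync}) fails exactly when a synchronization subspace $y^k=y^j$ or $y^k=Sy^j$ is invariant, and on such a subspace the signal $y_3^k-y_3^j$ vanishes.

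\begin{theorem}\label{faithful}
\begin{enumerate}
\item[\bf (i)] Under (A2), the signal $y^1$ is faithful.
\item[\bf (ii)] Under (A3), no nonzero polynomial vanishes along a solution in $\mathscr A$ with nonstationary $x$, and every nonconstant real polynomial $h$ on $\R^{3N+3}$ is faithful.
\end{enumerate}
\end{theorem}

As an example, take $\sigma=10$, $r=28$, $b=8/3$ in the drive, and consider the chain
\begin{equation}\label{chain}
\begin{aligned}
(y^k_1)'&=10(y^k_2-y^k_1),\\
(y^k_2)'&=r_ky^k_1-y^k_2-y^k_1y^k_3+\mu_ky_2^{k-1},\\
(y^k_3)'&=y^k_1y^k_2-(8/3)y^k_3,\qquad\qquad k=1,\dots,N.
\end{aligned}
\end{equation}
Condition (A3) holds for all $N$, all $\mu_k\ne0$ and all positive $r_k\ne28$. This includes the values $0.35$ and $350$, which are used in \cite{AF} for responses with a stable equilibrium and with a limit cycle. Each link carries one scalar, so (\ref{lower}) fails at every link. Nevertheless any single coordinate of $y^N$, and any other nonconstant polynomial of $y^N$, is faithful.

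\section{Extension of Sensitivity}\label{sec4}

The drive is \emph{sensitive} on $\Lambda$ if there is $\epsilon_0>0$ such that every $p\in\Lambda$ has arbitrarily close points $q\in\Lambda$ whose trajectory is, at some positive time, more than $\epsilon_0$ away from that of $p$. The set $\Lambda$ is \emph{Devaney chaotic} if it is the $\omega$-limit set of one of its points and contains infinitely many periodic orbits with dense union. The classical Lorenz attractor has this property \cite{AP,Tucker}.

We call the signal $h$ \emph{sensitive} if there are $\epsilon_1,\Delta>0$ such that every $p\in\Lambda$ has arbitrarily close points $q\in\Lambda$ with the following property. For any two solutions that start in $\{p\}\times\mathscr K$ and $\{q\}\times\mathscr K$, the signals differ by more than $\epsilon_1$ throughout an interval of length $\Delta$ in $[0,\infty)$. The responses may start at the same point, and for $h=y^1$ this implies sensitivity in the sense of \cite{AF}.

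Following \cite{AF18}, a bounded uniformly continuous function $u$ on $\R$ is \emph{unpredictable} if there are $\epsilon_1,\Delta>0$ and $t_n,s_n\to\infty$ such that $u(\cdot+t_n)\to u$ uniformly on compact sets, while $\|u(t+t_n)-u(t)\|\ge\epsilon_1$ on $[s_n,s_n+\Delta]$.

\begin{theorem}\label{sens}
\begin{enumerate}
\item[\bf (i)] Suppose that (A2) holds and the drive is sensitive on $\Lambda$. If $P\circ S\ne P$, or if $0\notin\Lambda$, then $y^1$ is sensitive.
\item[\bf (ii)] If $\Lambda$ is Devaney chaotic, then every faithful signal is sensitive, and the separation occurs on infinitely many disjoint intervals. Moreover, some solution in $\mathscr A$ has an unpredictable signal.
\end{enumerate}
\end{theorem}

Hence, for the classical attractor, every nonconstant polynomial coupling makes a Lorenz response sensitive and gives it an unpredictable solution. In contrast with \cite{TFA}, no synchronization is required. In the chain (\ref{chain}), the same holds for each coordinate separately.

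\section{Extension of Period-Doubling Cascade and Entropy}\label{sec5}

In \cite{AF} a cascade is said to be replicated if each period of the drive is a period of some solution of the response. Once (\ref{lower}) is dropped this says little, because such solutions could coincide or be constant. The next theorem controls least periods and keeps different orbits apart.

Let $\mathscr U$ be the set of signals of the solutions in $\mathscr A$, with the topology of uniform convergence on compact sets. The time shifts define a flow on $\mathscr U$.

\begin{theorem}\label{per}
Let $h$ be faithful.
\begin{enumerate}
\item[\bf (i)] Every nonstationary periodic solution $x$ in $\Lambda$, with least period $T$, is the first component of a $T$-periodic solution of the network. The signal of this solution has least period $T$ or $T/2$, and the second case requires $x(t+T/2)\equiv Sx(t)$. Different periodic orbits that are not mirror images give signals that are not time shifts of one another.
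\item[\bf (ii)] The flow on $\mathscr U$ has the flow on $\Lambda/\!\sim$ as a topological factor, and $h_{\rm top}(\mathscr U)\ge h_{\rm top}(\Lambda)$.
\end{enumerate}
\end{theorem}

Thus a cascade of nonsymmetric orbits, such as the one observed near $r=99.52$ \cite{Franceschini,Sparrow}, is reproduced with exactly the same least periods. By (ii), no entropy is lost along the chain (\ref{chain}), however long it is and however weak the couplings are. If $h_{\rm top}(\Lambda)>0$, the time-one shift on $\mathscr U$ is also Li--Yorke chaotic, since positive entropy implies this property \cite{BGKM}.

\section{Connection with Global Weather Unpredictability}\label{sec6}

Akhmet and Fen \cite{AF} proposed a picture of the atmosphere as a finite family of regions, each governed by a Lorenz system, in which unpredictability spreads from chaotic regions to regular ones. Their theorem requires each region to pass its entire state to the next. Under (A3) it is enough to pass one scalar. Moreover, the record of any one coordinate of any region then carries the full entropy of the source. This is a statement about the model and about exact records. We make no claim about reconstruction from noisy data, and the constant $\epsilon_1$ may be very small for distant regions.

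\section{Conclusion}

A nonconstant polynomial function of a Lorenz trajectory loses nothing except the mirror symmetry. The same is true for nonconstant polynomial signals of driven solutions in unidirectional networks. This removes the injectivity condition from the extension of Lorenz chaos, and it strengthens the conclusion from sensitivity of the response to recovery of the drive from one scalar signal.

Unlike the argument of \cite{AF}, the proofs are specific to the Lorenz equations. We have not determined what happens for $b=1$, $b=6\sigma-2$ or $b=1-3\sigma$. Theorem \ref{sens} also leaves open the case of a symmetric coupling and a set $\Lambda$ that contains the origin and is sensitive but not Devaney chaotic.

\section{Appendix: The Mathematical Background}

\subsection{Existence of a bounded invariant region}\label{ss1}

Consider one response and omit its index. For $z=y-(0,0,\sigma+r)$ and $m=\min\{\sigma,1,b\}$,
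\[
\tfrac12(\|z\|^2)'=-\sigma z_1^2-z_2^2-bz_3^2-b(\sigma+r)z_3+g\cdot z\le-m\|z\|^2+\big(b(\sigma+r)+\|g\|\big)\|z\|.
\]
If $\|g\|\le G$, the ball $\|z\|\le1+(b(\sigma+r)+G)/m$ is positively invariant, absorbs every solution, and contains every solution bounded on $\R$. Choosing these balls successively for $k=1,\dots,N$ gives $\mathscr K$. It follows that $\mathscr A$ is compact and contains the $\omega$-limit set of every solution with $x(0)\in\Lambda$. It also projects onto $\Lambda$: for a given $x$ in $\Lambda$, start the responses in $\mathscr K$ at time $-n$ and pass to a convergent subsequence.

Now let $r_k<1$ for $k\ge1$, and replace each $g^k$ by $\mu g^k$ with $|\mu|\le1$. The balls can be chosen independently of $\mu$. For one response, the function $V(y)=y_1^2/\sigma+y_2^2+y_3^2$ used in \cite{AF} satisfies $V'\le-m_1\|y\|^2+C|\mu|\,\|y\|$ with $m_1>0$. Hence $\sup_t\|y(t)\|=O(|\mu|)$ on $\mathscr A$. The difference $z$ of two such solutions with the same input satisfies $V(z)'\le-(m_1-O(|\mu|))\|z\|^2$. For small $|\mu|$, boundedness on $\R$ forces $z=0$. Applying this to $y(t)$ and $y(t+s)$ shows that a response with constant input is stationary. So all solutions in $\mathscr A$ are driven.

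\subsection{Algebraic properties of a perturbed Lorenz system}\label{ss2}

All fields contain $\C$, and all derivations vanish on $\C$. A derivation extends uniquely to any algebraic extension. We write $\td(y/K)$ for the transcendence degree of $K(y)$ over $K$. An ideal is \emph{differential} if the derivation maps it into itself.

Let $K$ be a differential field and $g\in K^3$. We study solutions, in differential extensions of $K$, of
\begin{equation}\label{L}
y_1'=\sigma(y_2-y_1)+g_1,\qquad y_2'=ry_1-y_2-y_1y_3+g_2,\qquad y_3'=y_1y_2-by_3+g_3 .
\end{equation}
In this subsection $\sigma,r,b$ are any positive numbers satisfying (A1). Put
\[
c=\tfrac13(2\sigma-b)(b+3\sigma-1)\ne0,
\]
and call $g$ \emph{admissible} if $g_1^2+c^2\ne0$. Real-valued inputs are admissible. In the variables $\xi=y_1$ and $\zeta=\sigma(y_3+1-r)$, system (\ref{L}) becomes
\begin{align}
\xi''+(\sigma+1)\xi'+\zeta\xi&=\varphi, & \varphi&=g_1'+g_1+\sigma g_2,\label{N1}\\
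\zeta'-\xi\xi'-\sigma\xi^2+g_1\xi+b\zeta&=\psi, & \psi&=\sigma g_3+b\sigma(1-r).\label{N2}
\end{align}

\begin{lemma}\label{surf}
Extend the derivation of $K$ to the polynomial ring $K[Y_1,Y_2,Y_3]$ by (\ref{L}). No polynomial $P\notin K$ divides $P'$. Equivalently, no prime ideal of height one is differential.
\end{lemma}

\noindent\textbf{Proof.} Give $Y_1,Y_2,Y_3$ the weights $1,2,2$. The derivation is $D_1+D_0$ plus terms that lower the weight, where
\[
D_1=\sigma Y_2\partial_1-Y_1Y_3\partial_2+Y_1Y_2\partial_3,\qquad
D_0=\partial-\sigma Y_1\partial_1-Y_2\partial_2-bY_3\partial_3,
\]
and $\partial$ differentiates the coefficients. The operator $D_1$ raises the weight by one, $D_0$ preserves it, and both commute with $S$.

Suppose that $P$ has weighted degree $n\ge1$ and divides $P'$. Then $P'=(c_1Y_1+c_0)P$ with $c_0,c_1\in K$. The product $P\cdot(P\circ S)$ is $S$-invariant, and $D_1+D_0$ multiplies it by $2c_0$ up to terms of weight less than $2n$. Let $Q\ne0$ and $Q_1$ be its components of weights $2n$ and $2n-1$. Then
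\begin{equation}\label{top}
D_1Q=0,\qquad D_1Q_1+D_0Q=2c_0Q .
\end{equation}

Put $Z=Y_3$, $A=Y_1^2-2\sigma Z$ and $B=Y_2^2+Z^2$. The $S$-invariant polynomials of even weight lie in $K[A,B,Z]$, and those of odd weight lie in $Y_1Y_2K[A,B,Z]$. We have $D_1A=D_1B=0$ and $D_1Z=Y_1Y_2$. Hence $Q\in K[A,B]$ and $Q_1=Y_1Y_2R(A,B,Z)$. With $W=(Y_1Y_2)^2=(A+2\sigma Z)(B-Z^2)$,
\[
D_1Q_1=\tfrac12W_ZR+WR_Z,\qquad \tfrac12W_Z=\sigma B-AZ-3\sigma Z^2 .
\]
If $R\ne0$ has degree $j$ in $Z$, then $D_1Q_1$ has degree exactly $j+2$. On the other hand,
\[
D_0A=-2\sigma A+2\sigma(b-2\sigma)Z,\qquad D_0B=-2B+2(1-b)Z^2,
\]
so $D_0Q$ has degree at most two in $Z$. Therefore $R\in K[A,B]$. The coefficients of $Z^2$, $Z$ and $1$ in (\ref{top}) give
\[
3\sigma R=2(1-b)Q_B,\qquad AR=2\sigma(b-2\sigma)Q_A,\qquad
\sigma BR+\partial Q-2\sigma AQ_A-2BQ_B=2c_0Q .
\]
The first two equations yield $Q_A=2\kappa AQ_B$, where $\kappa=(1-b)/(6\sigma^2(b-2\sigma))\ne0$. By homogeneity, $Q=a(B+\kappa A^2)^m$ with $a\in K\setminus\{0\}$ and $m\ge1$. The third equation becomes
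\[
-ma\Big(\frac{2b+4}{3}B+4\sigma\kappa A^2\Big)=(2c_0a-a')(B+\kappa A^2).
\]
Thus $(2b+4)/3=4\sigma$, that is, $b=6\sigma-2$. This contradicts (A1). $\square$

\begin{lemma}\label{pui}
Let $\Bbbk$ be an algebraically closed field, and equip the Puiseux series in $\tau$ over $\Bbbk$ with the derivation $d/d\tau$. If $g\in\Bbbk[[\tau]]^3$ and $g_1(0)^2+c^2\ne0$, then every Puiseux solution of (\ref{L}) lies in $\Bbbk[[\tau]]^3$.
\end{lemma}

\noindent\textbf{Proof.} Put $\omega=\zeta-\xi^2/2$ and $\gamma=\sigma-b/2\ne0$. Equations (\ref{N1}) and (\ref{N2}) read
\begin{equation}\label{om}
\xi''+(\sigma+1)\xi'+\tfrac12\xi^3+\omega\xi=\varphi,\qquad
\omega'+b\omega=\gamma\xi^2-g_1\xi+\psi .
\end{equation}
Differentiation lowers any negative order by exactly one.

Suppose that $\ord\xi=-m<0$. The second equation gives $\ord\omega\ge\min\{0,1-2m\}>-2m$. In the first equation, the leading terms of $\xi''$ and $\xi^3/2$ must therefore cancel. Hence $m=1$ and $\xi=a\tau^{-1}+\varepsilon$, with $a^2=-4$ and $\ord\varepsilon>-1$. The leading term of $\omega$ is then $4\gamma\tau^{-1}$, and the first equation becomes
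\[
\varepsilon''-6\tau^{-2}\varepsilon+\tfrac32a\tau^{-1}\varepsilon^2+\tfrac12\varepsilon^3=(\sigma+1-4\gamma)a\tau^{-2}+(\text{terms of order}>-2).
\]
If $\rho=\ord\varepsilon\in(-1,0)$, the left side has order $\rho-2<-2$, because $\rho(\rho-1)\ne6$. This is impossible. So $\ord\varepsilon\ge0$, and the constant term of $\varepsilon$ is $a_0=(3\sigma-2b-1)a/6$.

The series $e^{b\tau}(\gamma\xi^2-g_1\xi+\psi)$ is the derivative of $e^{b\tau}\omega$, so its coefficient of $\tau^{-1}$ vanishes:
\[
\gamma(ba^2+2aa_0)-ag_1(0)=0 .
\]
Thus $g_1(0)=\gamma a(b+3\sigma-1)/3$ and $g_1(0)^2=-c^2$, contrary to the hypothesis.

Hence $\ord\xi\ge0$. Then (\ref{om}) gives first $\ord\omega\ge0$ and next $\ord\xi'\ge0$, so all $y_i$ have nonnegative order. Suppose that $\rho$ is the least noninteger exponent occurring in $y$. Then $y'$ contains the exponent $\rho-1$, while the right sides of (\ref{L}) contain no noninteger exponent below $\rho$. So there is no such exponent. $\square$

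\medskip
We apply this lemma through the standard Taylor homomorphism. Let $\mathcal O$ be a discrete valuation ring with residue field $\Bbbk$ and uniformizer $s$, and let $\delta$ be a derivation of $\mathcal O$ such that $\delta s$ is a unit. With a bar denoting the residue class, the map
\[
\Theta(a)=\sum_{n\ge0}\overline{\delta^na}\;\frac{\tau^n}{n!}
\]
is a ring homomorphism $\mathcal O\to\Bbbk[[\tau]]$ that carries $\delta$ to $d/d\tau$. It sends units to units and $s$ to a series of order one, and it induces the identity on $\Bbbk$. Hence it identifies the completion of the fraction field of $\mathcal O$ with $\Bbbk((\tau))$.

\begin{lemma}\label{curve}
Let $y$ solve (\ref{L}) with an admissible $g\in K^3$. Then $\td(y/K)\ne2$. If $\td(y/K)=1$, then either $y_1=0$, or $y_2=0$ and $g_3=br$. In particular, $\td(y/K)\in\{0,3\}$ whenever $y_1y_2\ne0$.
\end{lemma}

\noindent\textbf{Proof.} If $\td(y/K)=2$, the relations of $y$ over $K$ form a differential prime of height one, contrary to Lemma \ref{surf}.

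Let $\td(y/K)=1$. We may assume that $K$ is algebraically closed, and we first show that $y_2\in K$. Otherwise $v(y_2)<0$ at some place $v$ of the function field $K(y)/K$. Let $s$ be a uniformizer, so that $K(y)\subset K((s))$. For $a\in K(y)$ we have $a'=\partial a+s'\,da/ds$, where $\partial$ differentiates the coefficients. Indeed, both sides are derivations that agree on $K(s)$.

If $v(s')\ge1$, then $v(a')\ge v(a)$ for all $a$. The first equation of (\ref{L}) gives $v(y_1)\le v(y_2)<0$, and the third gives $v(y_3)<0$. Then $v(y_1(y_3-r))<v(y_2)$, which contradicts $y_1(y_3-r)=g_2-y_2-y_2'$.

If $v(s')=1-e\le0$, the derivation $\delta a=a'/s'$ preserves the valuation ring, and $\delta s=1$. Its Taylor homomorphism embeds $K(y)$ in a field $K((\theta))$, preserving the valuation. It carries the original derivation to $w\,d/d\theta$, where $w$ has order $1-e$. The series $\tau=\int d\theta/w$ has order $e$. So $K((\theta))=K((\tau^{1/e}))$, and the derivation becomes $d/d\tau$. All derivatives of the $g_i$ lie in $K$, so their images have nonnegative order. Hence the images of the $g_i$ contain no fractional powers of $\tau$, and the constant term of the image of $g_1$ is $g_1$. Lemma \ref{pui} gives $v(y_2)\ge0$, again a contradiction.

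Thus $y_2\in K$, and $a=y_1(y_3-r)=g_2-y_2-y_2'\in K$. If $y_1\ne0$, then $y_3=r+a/y_1$, so $y_1$ is transcendental over $K$. Differentiating $a$ gives
\[
a'=y_2y_1^2+(g_3-br)y_1-(\sigma+b)a+(\sigma y_2+g_1)a\,y_1^{-1}.
\]
Therefore $y_2=0$ and $g_3=br$. $\square$

\begin{lemma}\label{alg}
Let $R$ be a Noetherian normal differential domain with fraction field $F$. Let $g\in R^3$, and let $y$ be a solution of (\ref{L}) that is algebraic over $F$.
\begin{enumerate}
\item[\bf (i)] Let $\mathfrak p$ be a prime of height one that is not differential and does not contain $g_1^2+c^2$. Every valuation of $F(y)$ above $\mathfrak p$ is unramified, and its ring contains $y_1,y_2,y_3$ and is closed under differentiation.
\item[\bf (ii)] Suppose that $R$ is a polynomial ring in finitely many variables over an algebraically closed field $K$, that $R$ has no differential prime of height one, and that $g_1^2+c^2\in K\setminus\{0\}$. Then $y\in R^3$.
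\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (i) Since $\mathfrak p$ is not differential, the derivative of a uniformizer of $R_{\mathfrak p}$ is a unit. The Taylor homomorphism identifies the completion of $F$ with $\Bbbk((\tau))$. By the Newton--Puiseux theorem, each valuation above $\mathfrak p$ is induced by an embedding of $F(y)$ into the Puiseux series over the algebraic closure $\overline\Bbbk$. The embedding commutes with the derivations because $F(y)/F$ is algebraic. By Lemma \ref{pui} it sends $y$ into $\overline\Bbbk[[\tau]]^3$, and hence $F(y)$ into $\overline\Bbbk((\tau))$. All three assertions follow.

(ii) We use two classical facts (see \cite{SGA1}). By the Zariski--Nagata purity theorem, a finite surjective morphism from a normal variety to a smooth variety is \'etale if it is unramified in codimension one. Affine space over an algebraically closed field of characteristic zero has no nontrivial connected finite \'etale cover. By (i), these facts apply to the normalization of $\operatorname{Spec}R$ in $F(y)$, so $F(y)=F$. Again by (i), the $y_i$ have no poles, so they lie in $R$. $\square$

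\begin{lemma}\label{rigid}
Let $y^1,\dots,y^n$ and $\tilde y$ solve systems of the form (\ref{L}), each with its own parameters satisfying (A1). Let their inputs $g^j\in K(y^1,\dots,y^{j-1})^3$ and $\tilde g\in K^3$ be admissible. Suppose that $\td(\tilde y/K)=3$ and that $\tilde y$ is algebraic over $K(y^1,\dots,y^n)$. Then there are $j$ and $\alpha=\pm1$ such that $(\tilde\sigma,\tilde b)=(\sigma_j,b_j)$ and
\[
\tilde y=(\alpha y^j_1,\ \alpha y^j_2,\ y^j_3+\tilde r-r_j),\qquad
\tilde g=(\alpha g^j_1,\ \alpha g^j_2,\ g^j_3+b_j(\tilde r-r_j)).
\]
\end{lemma}

\noindent\textbf{Proof.} Take the least $j$ such that $\tilde y$ is algebraic over $K(y^1,\dots,y^j)$. Replace $K$ by the algebraic closure of $K(y^1,\dots,y^{j-1})$, and omit the index $j$. By Lemma \ref{curve} we still have $\td(\tilde y/K)=3$, and hence $\td(y/K)=3$. Lemmas \ref{surf} and \ref{alg}(ii) give $\tilde y\in K[y]^3$.

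Let $d_i\ge1$ be the weighted degree of $\tilde y_i$, for the weights $1,2,2$. Differentiation raises the degree by at most one. So the second and third equations for $\tilde y$ give $d_1+d_3\le d_2+1$ and $d_1+d_2\le d_3+1$. Hence $d_1=1$, that is, $\tilde\xi=\alpha\xi+\beta$ with $\alpha,\beta\in K$ and $\alpha\ne0$.

The elements $\xi$, $\eta=\xi'$ and $\zeta$ are independent generators of $K[y]$. Equation (\ref{N1}) for the two systems gives
\[
(\alpha\xi+\beta)\tilde\zeta=\alpha\xi\zeta+\big(\alpha(\sigma-\tilde\sigma)-2\alpha'\big)\eta-\big(\alpha''+(\tilde\sigma+1)\alpha'\big)\xi+a
\]
for some $a\in K$. The right side must vanish when $\xi=-\beta/\alpha$ is substituted. Therefore
\[
\beta=0,\qquad a=0,\qquad \alpha(\sigma-\tilde\sigma)=2\alpha',\qquad
\tilde\zeta=\zeta-\big(\alpha''+(\tilde\sigma+1)\alpha'\big)/\alpha .
\]
Substitute this in (\ref{N2}) for $\tilde y$. The coefficient of $\xi\eta$ gives $\alpha^2=1$. So $\alpha'=0$, $\tilde\sigma=\sigma$ and $\tilde\zeta=\zeta$. The coefficients of $\zeta$ and $\xi$ then give $\tilde b=b$ and $\tilde g_1=\alpha g_1$. This yields the formula for $\tilde y$, and the formula for $\tilde g$ follows from (\ref{L}). $\square$

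\subsection{Proofs of the recovery theorems}\label{ss3}

In this subsection the couplings are polynomial and all systems satisfy (A1). Solutions are real analytic, so their coordinates lie in the differential field of meromorphic functions of $t$, whose constants are $\C$. For a solution $X$, put $F_{-1}=\C$ and $F_k=\C(y^0,\dots,y^k)$. We often use the fact that a solution of $v'=-\lambda v$, $\lambda>0$, is zero if it is bounded on $\R$.

\begin{lemma}\label{bounded}
Let $X$ be bounded on $\R$.
\begin{enumerate}
\item[\bf (i)] If $\td(y^k/F_{k-1})=1$, then one coordinate $w$ of $y^k$ satisfies $w'=-\lambda w+f$ with $\lambda>0$, where $f$ and the other two coordinates lie in $\C[y^0,\dots,y^{k-1}]$.
\item[\bf (ii)] If $v\in F_N$ and $v'=-\lambda v$ with $\lambda>0$, then $v=0$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We omit the index $k$ from $y$, $g$ and the parameters.

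(i) Apply Lemma \ref{curve}. If $y_1=0$, then $y_2=-g_1/\sigma$ and $y_3'=-by_3+g_3$. If $y_2=0$ and $g_3=br$, then $(y_3-r)'=-b(y_3-r)$. So $y_3=r$ and $y_1'=-\sigma y_1+g_1$.

(ii) We construct finitely generated normal differential $\C$-algebras $R_k$ with fraction field $F_k$ and with three properties:
\begin{itemize}
\item $R_k$ contains the coordinates of $y^0,\dots,y^k$;
\item the elements of $R_k$ are bounded functions on $\R$;
\item $R_k$ has no differential prime of height one.
\end{itemize}
At a nondifferential prime of height one, differentiation increases the order of a pole. So normality and the third property imply that
\begin{equation}\label{nopole}
a\in F_k,\quad a'+\lambda a\in R_k\quad\Longrightarrow\quad a\in R_k .
\end{equation}
For $k=N$ this shows that $v$ is bounded, and hence zero. It remains to construct the rings, starting with $R_{-1}=\C$.

Suppose that $\td(y/F_{k-1})$ is $3$ or $1$. Put $R_k=R_{k-1}[y]$, which is a polynomial ring over $R_{k-1}$ in three variables or in the single variable $w$. A differential prime of height one contracts to a differential prime of height at most one in $R_{k-1}$, hence to zero. It therefore gives a polynomial $P$ of positive degree over $F_{k-1}$ that divides $P'$. In the case of three variables, this contradicts Lemma \ref{surf}. In the case of one variable, write $P=w^n+aw^{n-1}+\cdots$. Then $P'=-n\lambda P$, and so $a'+\lambda a=-nf$. By (\ref{nopole}), $a$ is bounded. Thus $w+a/n$ is a bounded solution of $v'=-\lambda v$, and $w=-a/n\in F_{k-1}$, a contradiction.

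Suppose that $\td(y/F_{k-1})=0$. Since $g_1$ is real valued, the function $(g_1^2+c^2)^{-1}$ is bounded. Let $R_k$ be the integral closure of $R^*=R_{k-1}[(g_1^2+c^2)^{-1}]$ in $F_k$. It is finitely generated and normal. Its elements are bounded, because they satisfy monic equations with bounded coefficients. Its primes of height one lie over primes of height one of $R^*$, so none of them is differential. By Lemma \ref{alg}(i), the localizations of $R_k$ at these primes contain $y$ and are closed under differentiation. The same is true of their intersection, which is $R_k$. $\square$

\medskip
\noindent\textbf{Proof of Theorems \ref{single} and \ref{main}.} For Theorem \ref{single} take $N=0$ and $h=P$; boundedness is not used in that case. Put $E=\C(u,u',u'',\dots)\subset F_N$.

\emph{Step 1: $\td(x/\C)=3$.} In Theorem \ref{main} the solution $x$ is not stationary. Otherwise the responses would successively have constant inputs and be stationary, and $u$ would be constant. Being bounded, $x$ is then not contained in the $x_3$-axis. So in both theorems $x_1\ne0$ and $\td(x/\C)\ne0$. Since $g_3^0=0\ne br$, Lemma \ref{curve} gives $\td(x/\C)=3$. In particular $P(x)$ is nonconstant, and $E\ne\C$ in both theorems.

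\emph{Step 2: $x$ is algebraic over $E$.} Suppose not. By Lemma \ref{curve}, $\td(x/E)=3$, so $F_0$ and $E$ are algebraically independent over $\C$. We show by induction that $F_k$ and $E$ are algebraically independent over $\C$ for all $k$. For $k=N$ this contradicts $\C\ne E\subset F_N$.

Write $K=F_{k-1}$, $y=y^k$ and $g=g^k$. We must prove that $\td(y/KE)=\td(y/K)$. This is clear if $\td(y/K)=0$, and two cases remain.

\emph{The case $\td(y/K)=1$.} Let $w$ be as in Lemma \ref{bounded}(i), and suppose that $w$ is algebraic over $KE$. By independence, $KE$ is the fraction field of $K\otimes_{\C}E$. It carries a derivation $\delta$ that vanishes on $K$ and equals $d/dt$ on $E$. This derivation commutes with $d/dt$ on $KE$, and hence on $KE(w)\subset F_N$. Applying it to $w'=-\lambda w+f$ gives $(\delta w)'=-\lambda\,\delta w$. By Lemma \ref{bounded}(ii), $\delta w=0$. Consequently $\delta$ annihilates every coefficient $z$ of the minimal polynomial of $w$ over $KE$.

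Each such $z$ lies in $K$. Indeed, the elements $a\in K\otimes E$ with $az\in K\otimes E$ form a nonzero $\delta$-stable ideal. Choose in it a nonzero element $\sum_{i=1}^m a_i\otimes e_i$ with $m$ minimal and $e_1=1$. Its image under $\delta$ is shorter, hence zero. As the $a_i$ are linearly independent over $\C$, all $e_i$ are constant, and the element is a unit. So $z\in K\otimes E$, and $\delta z=0$ gives $z\in K$. Thus $w$ is algebraic over $K$, a contradiction.

\emph{The case $\td(y/K)=3$.} Suppose that $\td(y/KE)<3$. By Lemma \ref{curve}, $y$ is algebraic over $KE$. We use independent copies, a standard device in model theory. Let $\overline E$ be the algebraic closure of $E$, put $M=\overline EF_k$, and fix $n>\td(E/\C)$. The tensor product over $\overline E$ of $n$ copies $M_1,\dots,M_n$ of $M$ is a differential domain, and we work in its fraction field. Let $K_j$, $y^{(j)}$, $g^{(j)}$ be the copies of $K$, $y$, $g$, and put $L=K_1\cdots K_n$.

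Let $d=\td(K/\C)$. By the induction hypothesis, $d=\td(K/\overline E)$ as well. So the fields $K_i$ with $i\ne j$ together have transcendence degree $(n-1)d$ over $M_j$. Hence $L(y^{(j)})$ has transcendence degree $nd+3$ over $\C$. It follows that $\td(y^{(j)}/L)=3$ and that the $K_i$ are algebraically independent over $\C$.

All the $y^{(j)}$ are algebraic over $L\overline E$, whose transcendence degree over $L$ is less than $n$. So some $y^{(j)}$ is algebraic over $L(y^{(1)},\dots,y^{(j-1)})$. Lemma \ref{rigid}, applied over $L$, gives $i<j$ with $g^{(j)}=g^{(i)}$ or $g^{(j)}=Sg^{(i)}$. Since $K_i\cap K_j=\C$, the input $g$ is constant. As $X$ is driven, $y$ is stationary, which contradicts $\td(y/K)=3$. This completes Step 2.

\emph{Step 3: uniqueness.} Let $\tilde X$ have the signal $u$ on an interval, and work with functions on that interval. The field generated by $\tilde X$ contains $E$, so $x$ is algebraic over it. Apply Lemma \ref{rigid} over $\C$ to $x$ and the systems $\tilde y^0,\dots,\tilde y^N$. For some $j$ and $\alpha=\pm1$ we obtain $(\sigma_j,b_j)=(\sigma,b)$ and
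\[
\tilde y^j=(\alpha x_1,\alpha x_2,x_3+r_j-r),
\]
and the input of this system is $(0,0,b(r_j-r))$. If $j\ge1$, the system is a replica. Hence $j=0$, and $\tilde x=x$ or $\tilde x=Sx$.

\emph{Step 4: rationality.} Let $\hat x$ be the image of $x$ under an $E$-embedding of $E(x)$ into the algebraic closure of $F_N$. The embedding commutes with the derivation, so $\hat x$ solves (\ref{drive}) and $\td(\hat x/\C)=3$. Apply Lemma \ref{rigid} to $\hat x$ and the systems $y^0,\dots,y^N$. Since $X$ has no replicas, we get $\hat x=x$ or $\hat x=Sx$ as in Step 3. Thus $x_1^2$, $x_1x_2$ and $x_3$ are fixed by all such embeddings, and so they lie in $E$. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{faithful}.} (i) This part uses only Theorem \ref{single}, so the response need not satisfy (A1) and $g^1$ need not be polynomial. If $y^1=\tilde y^1$ on an interval, then (\ref{net}) gives $g^1(x)=g^1(\tilde x)$ there, and hence $P(x)=P(\tilde x)$. Either both $x$ and $\tilde x$ are stationary, or Theorem \ref{single} applies to one of them.

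(ii) Let $X\in\mathscr A$ have nonstationary $x$. We show by induction that $\td(y^k/F_{k-1})=3$. For $k=0$ this is Step 1 above. Assume it for all smaller indices. Then $R=\C[y^0,\dots,y^{k-1}]$ is a polynomial ring. It is the ring $R_{k-1}$ of Lemma \ref{bounded}, so it has no differential prime of height one. The input $\ell_k$ is nonconstant.

Write $y=y^k$. If $y_1$ were constant, the first and third equations would make $y_2$ and $y_3$ constant, and then $\ell_k$ would be constant. So $y_1$ is nonconstant. By the first equation and boundedness, so is $y_2$. By Lemma \ref{curve}, it remains to exclude $\td(y/F_{k-1})=0$. In that case $y\in R^3$ by Lemma \ref{alg}(ii), because $g_1^k=0$. The third equation then shows that $y_3$ is nonconstant too.

Use the weights $1,2,2$ in each earlier system. Differentiation raises the degree by at most one, and $\ell_k$ has degree at most two. As in Lemma \ref{rigid}, the degrees of the $y_i$ satisfy $d_1+d_3\le d_2+1$ and $d_1+d_2\le d_3+1$. Also $d_2\le d_1+1$ by the first equation. Hence $d_1=1$ and $d_3\le2$.

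Let $\xi_j$, $\eta_j=\xi_j'$, $\zeta_j$ be the variables of (\ref{N1}) and (\ref{N2}) for the $j$th system. Then $\xi_k=\sum_{i<k}\alpha_i\xi_i+\beta$ with constant coefficients. If $\zeta^*$ is the part of $\zeta_k$ of weight two, the terms of weight three in (\ref{N1}) give
\[
\zeta^*\sum_{i<k}\alpha_i\xi_i=\sum_{i<k}\alpha_i\zeta_i\xi_i .
\]
Choose $j$ with $\alpha=\alpha_j\ne0$. Comparing the coefficients of $\zeta_j$ shows that all other $\alpha_i$ vanish, and then $\zeta^*=\zeta_j$. So
\[
\xi_k=\alpha\xi_j+\beta,\qquad \zeta_k=\zeta_j+\sum_{i<k}\lambda_i\xi_i+\nu .
\]
Substitute these expressions in (\ref{N2}). The coefficients of $\xi_j\eta_j$, $\xi_j^2$ and $\zeta_j$ give $\alpha^2=1$, $\sigma_k=\sigma_j$ and $b_k=b_j$. The coefficients of the $\eta_i$ give $\lambda_j=\alpha\beta$ and $\lambda_i=0$ for $i\ne j$. The coefficient of $\xi_j$ gives $(2\sigma_k-b_k)\alpha\beta=0$, so $\beta=0$. The constant terms give $\nu=\sigma_k(r_j-r_k)$. Equation (\ref{N1}) now reads $\ell_k=\alpha(\ell_j+(r_j-r_k)y_1^j)$, contrary to (\ref{nosync}).

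Thus the $3N+3$ coordinates of $X$ are algebraically independent. In particular $X$ is driven, and every nonconstant polynomial $h$ has a nonconstant signal along $X$. No solution of the network has a replica: since $g_3^k=0$, a replica would have the same three parameters as the drive. Faithfulness now follows from Theorem \ref{main}(ii). $\square$

\subsection{Unpredictability analysis}\label{ss4}

The relation $\sim$ is closed and invariant under the flow. So $\Lambda/\!\sim$ is a compact metrizable space with a continuous flow. Fix a metric on it, and let $\hat d(p,q)$ be the distance between the classes of $p$ and $q$.

\medskip
\noindent\textbf{Proof of Theorem \ref{sens}.} (i) Suppose that two solutions with distinct $x(0)=p$ and $\tilde x(0)=q$ in $\Lambda$ have $y^1=\tilde y^1$ on $[0,1]$. By the proof of Theorem \ref{faithful}(i), either $p$ and $q$ are equilibria, or $x$ is nonstationary, $q=Sp$ and $P(Sx)=P(x)$. If $P\circ S\ne P$, the second alternative is impossible because $\td(x/\C)=3$. If $0\notin\Lambda$, then $\Lambda$ does not meet the $x_3$-axis, and $\|p-Sp\|$ has a positive lower bound on $\Lambda$. In either case there is $\epsilon\in(0,\epsilon_0)$ such that $\|p-q\|=\epsilon$ excludes $y^1=\tilde y^1$ on $[0,1]$.

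The pairs of initial points in $\Lambda\times\mathscr K$ with $\|p-q\|=\epsilon$ form a compact set. On it, the continuous function $\max_{[0,1]}\|y^1-\tilde y^1\|$ is positive, hence greater than some $2\epsilon_1>0$. The derivatives are uniformly bounded, so the difference exceeds $\epsilon_1$ on an interval of a fixed length $\Delta$. By sensitivity of the drive and continuity, every point of $\Lambda$ has arbitrarily close points whose trajectory is at distance exactly $\epsilon$ from its own at some positive time. Applying the estimate from that time on proves (i).

(ii) We first choose $\epsilon$, by an argument like that of Banks et al.\ \cite{Banks}. Take two periodic orbits $\Gamma_1,\Gamma_2$ with disjoint images in $\Lambda/\!\sim$, and let $4\epsilon$ be the distance between these images. Any nonempty open subset of $\Lambda$ contains a periodic point $q_1$ and a point $q_2$ with $\omega(q_2)=\Lambda$. The $\omega$-limit set of the pair $(q_1,q_2)$ is invariant and projects onto $\Lambda$ in the second factor. So it contains points $(q_1,a_1)$ and $(q_1,a_2)$ with $a_i\in\Gamma_i$. One of the $a_i$ satisfies $\hat d(q_1,a_i)\ge2\epsilon$. By the triangle inequality, for any solution $x$ in $\Lambda$, one of the solutions $\tilde x$ starting at $q_1$ or $q_2$ satisfies
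\begin{equation}\label{sep}
\limsup_{t\to\infty}\hat d(x(t),\tilde x(t))\ge\epsilon .
\end{equation}

Next, the pairs in $\mathscr A\times\mathscr A$ with $\hat d(x(0),\tilde x(0))\ge\epsilon$ form a compact set. By faithfulness, the two signals of each pair differ at some time. By compactness and uniform continuity there are $T,\epsilon_1,\Delta>0$ such that they differ by more than $2\epsilon_1$ on a closed interval of length $\Delta$ in $[-T,T]$. Now let $X$ and $\tilde X$ be any solutions satisfying (\ref{sep}). Along some sequence of times tending to infinity, their shifts converge uniformly on $[-T,T]$ to a pair in this compact set. Hence their signals differ by more than $\epsilon_1$ on intervals of length $\Delta$ arbitrarily far to the right. This proves sensitivity.

For the last assertion, let $\pi:\mathscr A\to\Lambda$ be the projection. By Zorn's lemma there is a minimal compact invariant set $\mathscr B\subset\mathscr A$ with $\pi(\mathscr B)=\Lambda$. The points $p$ with $\omega(p)=\Lambda$ form a residual subset of $\Lambda$. By minimality, every point of $\mathscr B$ above such a $p$ has $\omega$-limit set $\mathscr B$. Fix one such point $X$, and let $U_n$ be the closed ball of radius $1/n$ about it in $\mathscr B$.

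The residual set is covered by the images of the compact set $\pi(U_n)$ under the flow at rational times. By Baire's theorem, $\pi(U_n)$ has nonempty interior. So $U_n$ contains a point $\tilde X$ satisfying (\ref{sep}). The signals of $X$ and $\tilde X$ differ by more than $\epsilon_1$ on some interval $[s_n,s_n+\Delta]$ with $s_n>n$. Since $\tilde X\in\omega(X)$, the same holds with $X(\cdot+t_n)$ in place of $\tilde X$, for some $t_n>n$ with $\|X(t_n)-X(0)\|<2/n$. Hence the signal of $X$ is unpredictable. $\square$

\subsection{Periodic motions and entropy}\label{ss5}

\noindent\textbf{Proof of Theorem \ref{per}.} (i) The time-$T$ map of the responses along $x$ is a continuous map of the compact convex set $\mathscr K$ into itself. Brouwer's theorem gives a $T$-periodic solution $X\in\mathscr A$. Let $T_1$ be a period of its signal. Faithfulness, applied to $X$ and $X(\cdot+T_1)$, gives $x(T_1)=x(0)$ or $x(T_1)=Sx(0)$. In both cases $x(2T_1)=x(0)$, so $T_1$ is a multiple of $T/2$. If $T_1=T/2$, the second alternative must hold. Finally, if the signals of two such solutions are time shifts of one another, faithfulness shows that the two orbits of the drive are equal or mirror images.

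(ii) The map $\mathscr A\to\mathscr U$ is a continuous surjection of compact metric spaces, hence a quotient map. By faithfulness, the surjection $\mathscr A\to\Lambda/\!\sim$ is constant on its fibres. It therefore induces a continuous surjection $\mathscr U\to\Lambda/\!\sim$ that commutes with the flows, and $h_{\rm top}(\mathscr U)\ge h_{\rm top}(\Lambda/\!\sim)$. By Bowen's inequality \cite[Theorem 17]{Bowen}, the entropy of an extension is at most the entropy of the factor plus the supremum of the entropies of the fibres. The fibres of $\Lambda\to\Lambda/\!\sim$ are finite, so $h_{\rm top}(\Lambda/\!\sim)=h_{\rm top}(\Lambda)$. $\square$

\end{document}
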